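\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\B}{\mathscr B}
\newcommand{\V}{\mathcal V}
\newcommand{\W}{\mathscr W}
\newcommand{\X}{\mathscr X}
\newcommand{\Y}{\mathscr Y}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\curl}{curl}

\begin{document}
\title{Navier--Stokes Flow past a Ring-Shaped Body\\ that Moves by Time-Periodic Motion of Arbitrary Size}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study time-periodic strong solutions to the three-dimensional Navier--Stokes equations outside a moving rigid body, with the no-slip condition and with no restriction on the size of the data. Let the body be a ring, that is, a body of revolution that does not meet its axis, and let it translate along the axis with an arbitrary smooth periodic velocity. We prove that a smooth flow of the same period always exists, and that it has an Oseen wake if the averaged velocity is not zero. In the latter case, apart from a discrete set of Reynolds numbers, an odd number of these flows are nondegenerate with respect to all three-dimensional perturbations. Each of them persists under arbitrary small changes in the shape of the body, its velocity and its periodic orientation. Smooth periodic flows therefore exist for an open set of bodies and motions, not required to have any symmetry, on which both the average and the oscillation of the velocity are unbounded.
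\end{abstract}

\section{Introduction}

A rigid body $\B$ moves through a viscous liquid that fills the region $\Omega$ around it and is at rest at infinity. Suppose that its translational and angular velocities, $\xi$ and $\omega$, have period $T$. One expects the liquid to admit a motion with the same period. In dimensionless variables attached to $\B$, with $V:=\xi+\omega\times x$, such a motion is a $T$-periodic solution of
\begin{equation}\label{NS}
\begin{gathered}
u_t-V\cdot\nabla u+\omega\times u+u\cdot\nabla u=\Delta u-\nabla p,\quad \Div u=0\quad\text{in }\Omega\times\R,\\
u=V\ \text{ on }\partial\Omega\times\R,\qquad \lim_{|x|\to\infty}u(x,t)=0 .
\end{gathered}
\end{equation}

Galdi and Silvestre \cite{GS} found weak solutions for data of any size and strong solutions for small data. The small-data theory was developed further in \cite{GK,EK,ES,G20,G20b}, among other works. In \cite{G21}, Galdi proved existence, uniqueness and pointwise decay for small motions such that either $\xi\equiv0$, or $\xi$ and $\omega$ keep one common direction. If the average $\bar\xi$ is not zero, the decay is that of a steady wake. For the stability of these flows see \cite{As} and its references. When the data are large, Eiter \cite{E1,E2} showed that weak solutions with constant drift are smooth and have a wake, \emph{provided} that their oscillating part satisfies a condition of Serrin type. We know of no result that gives strong solutions of \eqref{NS} for motions of unrestricted amplitude and period.

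The purpose of this paper is to give such a result. We start from the following configuration:
\begin{equation}\tag{R}\label{R}
\begin{gathered}
\text{$\B$ is a body of revolution about the $x_1$-axis and does not meet that axis,}\\
\text{$\omega\equiv0$, and the translational velocity is $\xi(t)e_1$.}
\end{gathered}
\end{equation}
Every body of revolution satisfies the first requirement once a hole, however narrow, is bored along its axis and the edges are rounded. Under \eqref{R} we prove that \eqref{NS} has a smooth $T$-periodic solution for \emph{every} $T>0$ and \emph{every} smooth $T$-periodic $\xi$; see Theorem \ref{th:ex}. If $\bar\xi\ne0$, this solution has the pointwise wake behavior found in \cite{G21} for small data; see Theorem \ref{th:wake}.

We then remove the symmetry. Let $\bar\xi\neq0$ and replace $\xi$ by $s\xi$, so that $s>0$ plays the role of the Reynolds number. For all $s$ outside a discrete set, we show that there is a solution at which the full three-dimensional linearization is invertible. It follows that smooth periodic flows with a wake exist for all bodies and motions close to the given ones; see Theorem \ref{th:open} and Corollary \ref{cor}. These bodies need not be symmetric, and their translational and angular velocities need not be parallel.

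The proof has two main steps. The first is an a priori estimate for axisymmetric solutions. As in the work of Ladyzhenskaya \cite{La} and of Ukhovskii and Yudovich \cite{UY} on the initial-value problem, we use the quotient $\eta$ of the vorticity by the distance from the axis. Here, however, there are no initial data, the kinetic energy is in general infinite, and $\eta$ has unknown values on the wall. We show that $\eta$ can nevertheless be bounded in a tube around the axis by means of the dissipation over one period alone, with no information on the vorticity at the wall. Outside the tube, two-dimensional inequalities suffice; see Proposition \ref{pr:ap}.

The second step is a continuation in $s$. Small perturbations of large symmetric flows are known to be regular in the initial-value problem \cite{PRST}, but in the periodic problem they can be obstructed by a resonance. To show that resonances are exceptional, we combine the Hilbert-space setting of \cite{G07,G15} with the local structure of analytic curves, in the spirit of \cite{FT,Da,BT}. This shows that the number of symmetric solutions that are nondegenerate \emph{in the full space} keeps its parity as $s$ varies.

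We should say plainly what is not proved. The large-data problem for arbitrary bodies and motions remains open. If $\B$ meets its axis, we cannot exclude singularities at the points where it does so (compare \cite{Ka}). The angular velocities that we can treat are small. If $\bar\xi=0$ we obtain a smooth flow that vanishes at infinity, but no rate of decay. Finally, we do not claim uniqueness for large data.

The paper is organized as follows. Section 2 contains notation and known results, and Section 3 the linear theory. The a priori estimates are proved in Section 4, and existence and nondegeneracy in Section 5. Section 6 deals with the behavior at infinity, and Section 7 with bodies and motions without symmetry.

\section{Preliminaries}

The body $\B$ is the closure of a bounded domain of class $C^\infty$, and $\Omega=\R^3\setminus\B$ is connected. We put $B_R=\{|x|<R\}$, $\Omega_R=\Omega\cap B_R$, $\Omega^R=\Omega\setminus\overline{B_R}$ and $r=(x_2^2+x_3^2)^{1/2}$. A scalar or vector field is called \emph{axisymmetric} if it is invariant under all orthogonal maps that fix the $x_1$-axis pointwise. An axisymmetric vector field thus has no swirl.

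The norms of $L^q(A)$ and $W^{m,q}(A)$ are $\|\cdot\|_{q,A}$ and $\|\cdot\|_{m,q,A}$, where $A=\Omega$ is omitted, and $(\cdot,\cdot)$ is the scalar product of $L^2$. Let $\mathcal D$ be the set of solenoidal fields in $C_0^\infty(\Omega)$. We denote by $H$ its closure in $L^2$, by $P$ the orthogonal projection onto $H$, and by $\V$ its completion in the norm $\|\nabla\cdot\|_2$. The space $\V$ consists of the solenoidal $v\in L^6$ with $\nabla v\in L^2$ and zero trace. By density, $\partial_kv\in H$ for $v\in\V$. The dual space $\V'$ has norm $|\cdot|_{-1}$. For $f\in L^2$, we write $f\in\V'$ if $\varphi\mapsto(f,\varphi)$, $\varphi\in\mathcal D$, extends continuously to $\V$.

All functions of time are $T$-periodic, and $L^p(Z)$ stands for $L^p(0,T;Z)$. We set
\[
\bar v=\frac1T\int_0^Tv\,dt,\qquad v^\perp=v-\bar v,\qquad \tn{v}=\|v\|_{L^2(L^2)} .
\]
Constants $c$ and $C$ may change from line to line, and may always depend on $\Omega$ and $T$.

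If $v\in\V$ is a weak solution of the Stokes system with right-hand side in $L^2$, then $D^2v\in L^2$. For such $v$,
\begin{equation}\label{emb}
\begin{gathered}
\|v\|_6\le c\|\nabla v\|_2,\qquad \|v\|_\infty+\|\nabla v\|_3\le c\|\nabla v\|_2^{1/2}\|\nabla v\|_{1,2}^{1/2},\\
\|\nabla v\|_{1,2}\le c\,(\|P\Delta v\|_2+\|\nabla v\|_2);
\end{gathered}
\end{equation}
see \cite{He} and \cite[Chapters II and V]{Gb}. The next lemma is due to Galdi \cite{G07}.

\begin{lemma}\label{le:X}
Let $X=\{v\in\V:\partial_1v\in\V'\}$. Every $v\in X$ satisfies $\langle\partial_1v,v\rangle=0$ and
\begin{equation}\label{L4}
\|v\|_4\le c\,\big(|\partial_1v|_{-1}^{1/4}\|\nabla v\|_2^{3/4}+\|\nabla v\|_2\big).
\end{equation}
If $\lambda\neq0$, the operator $-\Delta-\lambda\partial_1$ is an isomorphism of $X$ onto $\V'$.
\end{lemma}

We shall use the Leray--Hopf extension in the following form.

\begin{lemma}\label{le:h}
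Let $\B$ be a body of revolution about the $x_1$-axis. For each $\varepsilon>0$ there is a smooth, solenoidal, axisymmetric field $h$ of bounded support, equal to $e_1$ near $\partial\Omega$, such that
\[
|(v\cdot\nabla v,h)|\le\varepsilon\|\nabla v\|_2^2\quad\text{for all }v\in\V .
\]
\end{lemma}

\begin{proof}
Let $d$ be the distance from $\partial\Omega$, and let $\theta$ be Hopf's cut-off function \cite[Lemma III.6.2]{Gb}, taken as a function of $d$. The field $h=\frac12\curl(\theta\,e_1\times x)$ is axisymmetric and is supported near $\partial\Omega$. Moreover, $\sup d\,|h|$ can be made as small as we please. The assertion follows from Hardy's inequality.
\end{proof}

\begin{lemma}\label{le:2d}
Assume \eqref{R}, let $\B\subset\{r>3\delta\}$ with $\delta>0$, and put $A=\Omega\cap\{r>\delta\}$. If $\phi\in W^{1,2}(A)$ is an axisymmetric scalar function and $2\le q<\infty$, then
\[
\|\phi\|_{q,A}\le c(\delta,q)\,\|\phi\|_{2,A}^{2/q}\,\|\phi\|_{1,2,A}^{1-2/q}.
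\]
\end{lemma}

\begin{proof}
Apply the two-dimensional Gagliardo--Nirenberg inequality to $r^{1/2}\phi$ in the meridian section of $A$, and use $r>\delta$.
\end{proof}

For a constant vector $\mu\neq0$, define the wake weight
\[
\varrho_\mu(x)=(1+|x|)\,(1+|\mu||x|+\mu\cdot x).
\]
The last lemma of this section is due to Eiter \cite[Section 4]{E1}. It involves no smallness condition.

\begin{lemma}\label{le:E}
Let $\mu\ne0$, and let $f$ be smooth and $T$-periodic, with bounded spatial support. Let $W\in L^2(\V(\R^3))$ be a $T$-periodic weak solution of
\[
W_t-\mu\cdot\nabla W+W\cdot\nabla W=\Delta W-\nabla q+f,\qquad \Div W=0\qquad\text{in }\R^3\times\R .
\]
Suppose that $W^\perp\in L^\infty(L^2)\cap L^m(L^m)$ for some $m\in(5,\infty)$. Then
\[
|\bar W|\le C\varrho_\mu^{-1},\quad |\nabla\bar W|\le C\varrho_\mu^{-3/2},\quad |W^\perp|\le C(1+|x|)^{-3},\quad|\nabla W^\perp|\le C(1+|x|)^{-4}.
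\]
\end{lemma}

\section{Linear Problem}

No symmetry is used in this section. We introduce the spaces
\[
\begin{gathered}
\W=\{v\in L^2(\V):\ v_t\in L^2(H),\ D^2v\in L^2(L^2)\},\\
\X=\{v\in\W:\ \bar v\in X\},\qquad \Y=\{f\in L^2(H):\ \bar f\in\V'\},
\end{gathered}
\]
with norms
\[
\begin{gathered}
\|v\|_\W=\tn{v_t}+\tn{\nabla v}+\tn{D^2v},\\
\|v\|_\X=\|v\|_\W+|\partial_1\bar v|_{-1},\qquad \|f\|_\Y=\tn f+|\bar f|_{-1}.
\end{gathered}
\]
They are reflexive Banach spaces. If $f\in L^2(L^2)$ is supported in $B_R$, then $\|Pf\|_\Y\le c_R\tn f$. For $v\in\W$ we have $v^\perp\in W^{1,2}(H)\cap L^2(W^{2,2})$ and $\frac d{dt}\|\nabla v\|_2^2=-2(v_t,P\Delta v)$. Hence, by \eqref{emb},
\begin{equation}\label{embW}
\|v^\perp\|_{L^\infty(L^2)}+\|\nabla v\|_{L^\infty(L^2)}+\|\nabla v\|_{L^4(L^3)}\le c\|v\|_\W .
\end{equation}
The nonlinear term will be estimated in the weaker norm
\[
[v]=\|v\|_{L^6(L^6)}+\|\nabla v\|_{L^3(L^3)}+\|v\|_{L^2(L^4)} .
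\]
We write $[v]_A$ when the spatial integrals are restricted to $A$. We call a field \emph{admissible} if it is the sum of an element of $\X$ and a smooth solenoidal field of bounded support.

\begin{lemma}\label{le:bil}
The following properties hold.
\begin{itemize}
\item[\rm(i)] $[v]\le c(\|v\|_\W+\|\bar v\|_4)\le c\|v\|_\X$.
\item[\rm(ii)] If $v_n$ is bounded in $\X$ and $\tn{\nabla v_n}\to0$, then $[v_n]\to0$.
\item[\rm(iii)] If $v_n\rightharpoonup0$ in $\X$, then for each $R$ we have $v_n\to0$ in $L^2(W^{1,2}(\Omega_R))$ and $[v_n]_{\Omega_R}\to0$.
\item[\rm(iv)] If $a$ and $b$ are admissible, then, with $c$ independent of $R$,
\[
\|P(a\cdot\nabla b)\|_\Y\le c\big([a]_{\Omega_R}[b]_{\Omega_R}+[a]_{\Omega^R}[b]_{\Omega^R}\big)\le 2c\,[a][b].
\]
\end{itemize}
\end{lemma}

\begin{proof}
Property (i) follows from \eqref{emb}, \eqref{L4} and \eqref{embW}.

In (ii), $\nabla v_n\to0$ in $L^6(L^2)$ by \eqref{embW}, so that $v_n\to0$ in $L^6(L^6)$. By \eqref{emb}, $\nabla v_n\to0$ in $L^2(L^3)$. Since it is bounded in $L^4(L^3)$, it tends to zero in $L^3(L^3)$. Finally, $\bar v_n\to0$ in $L^4$ by \eqref{L4}, while $\|v_n^\perp\|_4\le\|v_n^\perp\|_2^{1/4}\|v_n^\perp\|_6^{3/4}$.

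Property (iii) follows from the Aubin--Lions lemma and the same interpolations on $\Omega_R$.

For (iv), use H\"older's inequality in $\tn{a\cdot\nabla b}$ and in $|\overline{a\cdot\nabla b}|_{-1}\le\|\overline{a\otimes b}\|_2$.
\end{proof}

Let $\zeta(t)$ be a bounded vector function with $\bar\zeta=\lambda e_1$, and put
\[
L_\zeta v=v_t-P\Delta v-\zeta\cdot\nabla v .
\]
This operator is bounded from $\X$ to $\Y$, because
\begin{equation}\label{mean}
\overline{L_\zeta v}=-P\Delta\bar v-\lambda\,\partial_1\bar v-\overline{\zeta\cdot\nabla v^\perp},
\end{equation}
and the last term is the divergence of a field in $L^2$. We pair $f\in\Y$ with $v\in\X$ by
\[
\langle f,v\rangle_T=T\langle\bar f,\bar v\rangle+\int_0^T(f,v^\perp)\,dt .
\]
For admissible $a$ and $b$ we then have
\begin{equation}\label{pair}
\langle L_\zeta v,v\rangle_T=\tn{\nabla v}^2,\qquad \langle P(a\cdot\nabla b),v\rangle_T=-\int_0^T(a\cdot\nabla v,b)\,dt,
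\end{equation}
and the last integral vanishes if $b=v$. In the first identity, $\langle\partial_1\bar v,\bar v\rangle=0$ by Lemma \ref{le:X}, and the two terms that couple $\bar v$ and $v^\perp$ through $\zeta$ cancel. The other integrations by parts are justified because $a,b,v\in L^\infty(L^4)$.

\begin{lemma}\label{le:lin}
Suppose $\|\zeta\|_\infty+\|a\|_{L^\infty(L^6)}+\|\nabla b\|_{L^\infty(L^2)}\le K$. If $\varphi\in\W$ and $g=L_\zeta\varphi+P(a\cdot\nabla\varphi+\varphi\cdot\nabla b)$, then
\[
\|\varphi\|_\W\le C(K)\big(\tn g+\tn{\nabla\varphi}\big).
\]
\end{lemma}

\begin{proof}
By \eqref{emb},
\[
\|a\cdot\nabla\varphi\|_2+\|\varphi\cdot\nabla b\|_2\le cK\|\nabla\varphi\|_2^{1/2}\|\nabla\varphi\|_{1,2}^{1/2}.
\]
Multiply the equation by $-P\Delta\varphi$ and integrate over a period. The term with $\varphi_t$ disappears, and \eqref{emb} gives the bound for $D^2\varphi$. The bound for $\varphi_t$ then follows from the equation.
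\end{proof}

\begin{proposition}\label{pr:lin}
Let $\|\zeta\|_\infty\le K$ and $\bar\zeta=\lambda e_1\ne0$. Then $L_\zeta:\X\to\Y$ is an isomorphism, and
\begin{equation}\label{linest}
\|v\|_\W+|\lambda|\,|\partial_1\bar v|_{-1}+|\lambda|^{1/4}[v]\le C(K)\,\|L_\zeta v\|_\Y .
\end{equation}
If $u$ is admissible, the operator $\varphi\mapsto L_\zeta\varphi+P(u\cdot\nabla\varphi+\varphi\cdot\nabla u)$ is Fredholm of index zero from $\X$ to $\Y$.
\end{proposition}

\begin{proof}
Put $f=L_\zeta v$. By \eqref{pair}, $\tn{\nabla v}^2\le c\|f\|_\Y\|v\|_\W$. Lemma \ref{le:lin} therefore gives $\|v\|_\W\le C\|f\|_\Y$. The second term in \eqref{linest} is bounded by means of \eqref{mean}. The third is bounded by \eqref{L4} and Lemma \ref{le:bil}(i), since $|\lambda|\le K$.

Suppose first that $\zeta\equiv\lambda e_1$ and that $f$ is a trigonometric polynomial in $t$. We solve $L_\zeta v=f$ for the average by Lemma \ref{le:X}, and for the other Fourier coefficients by the Lax--Milgram lemma. Such $f$ are dense in $\Y$, so $L_\zeta$ is onto by \eqref{linest}. The general case follows by the method of continuity along the segment from $\lambda e_1$ to $\zeta$.

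Finally, $[u]_{\Omega^R}\to0$ as $R\to\infty$. By Lemma \ref{le:bil}(iii) and (iv), the map $\varphi\mapsto P(u\cdot\nabla\varphi+\varphi\cdot\nabla u)$ is therefore compact.
\end{proof}

\section{Nonlinear Problem: A Priori Estimates}

In this section and the next we assume \eqref{R}. The letter $\xi$ denotes a smooth scalar $T$-periodic function, and $\lambda=\bar\xi$. With $h$ as in Lemma \ref{le:h}, put $\tilde u=\xi h$ and $u=v+\tilde u$. Problem \eqref{NS} becomes
\begin{equation}\label{veq}
L_{\xi e_1}v+P(u\cdot\nabla v+v\cdot\nabla\tilde u)=Pf,\qquad f:=\Delta\tilde u-\tilde u_t+\xi\,\partial_1\tilde u-\tilde u\cdot\nabla\tilde u .
\end{equation}
We call $u$ a \emph{strong solution} if $v\in\W$ satisfies \eqref{veq}. Neither this notion nor the condition $v\in\X$ depends on the choice of $h$.

\begin{lemma}\label{le:smooth}
A strong solution and its suitably normalized pressure are of class $C^\infty$ in $\overline\Omega\times\R$. Moreover,
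\[
u\in L^\infty(L^6\cap L^\infty),\qquad \partial_t^kD^\alpha u\in L^\infty(L^2)\ \text{ if }k+|\alpha|\ge1,
\]
and $u\to0$ as $|x|\to\infty$, uniformly in $t$.
\end{lemma}

\begin{proof}
The difference quotient $\varphi=(v(\cdot+\tau)-v)/\tau$ satisfies the equation of Lemma \ref{le:lin} with $a=u(\cdot+\tau)$, $b=u$, and with $\tn g$ bounded independently of $\tau$. Also $\tn\varphi\le\tn{v_t}$ and $\tn{\nabla\varphi}^2\le\tn\varphi\,\tn{P\Delta\varphi}$. Hence $\varphi$ is bounded in $\W$, and $v_t\in\W$.

If $\partial_t^jv\in\W$ for $j\le k$, then $\partial_t^kv$ solves an equation of the same type. Its right-hand side belongs to $W^{1,2}(L^2)$, by \eqref{embW}. The argument can thus be repeated, and $\partial_t^kv\in\W$ for all $k$. The remaining assertions follow by induction from the regularity theory of the steady Stokes system \cite[Chapter V]{Gb} and from Sobolev's embedding.
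\end{proof}

The next result is the basic estimate of the paper. Its constant does not depend on $\lambda$.

\begin{proposition}\label{pr:ap}
Let $\|\xi\|_{C^1}\le K$, and let $h$ correspond to $\varepsilon=1/(2K)$. Every axisymmetric solution $v\in\X$ of \eqref{veq} satisfies
\[
\|v\|_\W\le C(K)\,\|\xi\|_{C^1}.
\]
\end{proposition}

\begin{proof}
All constants below may depend on $K$. We put $w=v^\perp$ and $m(t)=1+\|\nabla v(t)\|_2$, and fix $\delta>0$ with $\B\subset\{r>3\delta\}$.

\medskip\noindent\emph{Step 1: the dissipation.} From \eqref{pair} and \eqref{veq} we obtain the energy equality
\begin{equation}\label{energy}
\tn{\nabla v}^2=\int_0^T\big\{(v\cdot\nabla v,\tilde u)+(f,v)\big\}\,dt .
\end{equation}
Lemma \ref{le:h} then gives
\begin{equation}\label{diss}
\tn{\nabla v}\le C\|\xi\|_{C^1},\qquad \int_0^Tm^2\,dt\le C,\qquad \|\nabla\bar v\|_2\le C .
\end{equation}

\medskip\noindent\emph{Step 2: the energy of the oscillating part.} Let $\varphi\in\V\cap H$. Since
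\[
|(u\cdot\nabla v,\varphi)|\le\|u\|_6\|\nabla v\|_2\|\varphi\|_3,
\]
equation \eqref{veq} yields $|(w_t,\varphi)|\le Cm^2\|\varphi\|_{1,2}$. As $w$ has zero average, \eqref{diss} implies $|(w(t),\varphi)|\le C\|\varphi\|_{1,2}$ for all $t$. Choosing $\varphi=w(t)$, we find $\|w\|_2^2\le Cm$. In particular, $\|w\|_{1,2}\le Cm$.

Now multiply \eqref{veq} by $w$. The only cubic term is
\[
|(u\cdot\nabla v,w)|=|(u\cdot\nabla\bar v,w)|\le\|u\|_6\|\nabla\bar v\|_2\|w\|_3\le Cm^2 .
\]
Hence $\frac d{dt}\|w\|_2^2\le Cm^2$. By \eqref{diss} and periodicity,
\begin{equation}\label{w}
\sup_t\|w(t)\|_2\le C .
\end{equation}

\medskip\noindent\emph{Step 3: the vorticity near the axis.} Since $u$ is axisymmetric, $\curl u=\eta\,e_1\times x$, where $\eta$ is a smooth axisymmetric function. It satisfies
\begin{equation}\label{eta}
\eta_t+(u-\xi e_1)\cdot\nabla\eta=\Delta\eta+\frac2r\,\partial_r\eta .
\end{equation}
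By Lemma \ref{le:smooth}, $\eta$ and its derivatives are square summable in the tube $\{r<3\delta\}$. This justifies the integrations by parts below.

Let $\chi=\chi(r)\in[0,1]$ be smooth, equal to $1$ for $r\le2\delta$ and to $0$ for $r\ge3\delta$. Put $g=\chi^3\eta$ and $S=\{2\delta<r<3\delta\}$. Note that $\|\eta\|_{2,S}\le Cm$. Multiplying \eqref{eta} by $\chi^6\eta$ gives
\[
\frac12\frac d{dt}\|g\|_2^2+\int\chi^6|\nabla\eta|^2+2\pi\int_\R\eta^2\big|_{r=0}\,dx_1
=\frac12\int_S\eta^2\Big(\Delta\chi^6-\frac2r\,\partial_r\chi^6+u\cdot\nabla\chi^6\Big).
\]
Consequently,
\[
\frac d{dt}\|g\|_2^2+\|\nabla g\|_2^2\le Cm^2+C\int_S|u|\,|\eta|^{1/3}|g|^{5/3}.
\]
We use H\"older's inequality and $\|g\|_{5/2}\le c\|g\|_2^{7/10}\|\nabla g\|_2^{3/10}$. The last term is then at most
\[
\begin{aligned}
C\|u\|_6\|\eta\|_{2,S}^{1/3}\|g\|_{5/2}^{5/3}&\le Cm^{4/3}\|g\|_2^{7/6}\|\nabla g\|_2^{1/2}\\
&\le\tfrac12\|\nabla g\|_2^2+Cm^{16/9}\|g\|_2^{14/9}.
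\end{aligned}
\]
Both $16/9$ and $14/9$ are less than $2$. Thus $y:=1+\|g\|_2^2$ satisfies
\begin{equation}\label{y}
y'+\tfrac12\|\nabla g\|_2^2\le Cm^2y .
\end{equation}

There is no initial value from which to integrate \eqref{y}, so we must find one. Divide by $y$ and integrate over a period. This gives
\[
\int_0^T\frac{\|\nabla g\|_2^2}y\,dt\le C .
\]
On the other hand, an integration by parts in $r$ shows that
\[
\|g\|_2^2=-\int rg\,\partial_rg\le\|\curl u\|_2\|\nabla g\|_2\le Cm\|\nabla g\|_2 .
\]
Therefore $\sqrt y\le1+Cm\|\nabla g\|_2/\sqrt y$. By the Schwarz inequality and \eqref{diss}, $\int_0^T\sqrt y\,dt\le C$. So $y\le C$ at some instant, and \eqref{y} gives $\sup_ty\le C$.

It follows that $\|\curl w(t)\|_{2,\{r<2\delta\}}\le C$ for all $t$. Let $\chi_1(r)=\chi(2r)$. By \eqref{w}, the curl and the divergence of $\chi_1w$ are bounded in $L^2(\R^3)$, and hence so is its gradient. Together with \eqref{diss}, this yields
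\begin{equation}\label{tube}
\sup_t\|v(t)\|_{6,\{r<\delta\}}\le C .
\end{equation}

\medskip\noindent\emph{Step 4: the gradient.} Multiplying \eqref{veq} by $-P\Delta v$, we obtain
\begin{equation}\label{H1}
\frac d{dt}\|\nabla v\|_2^2+\|P\Delta v\|_2^2\le Cm^2+C\|v\cdot\nabla v\|_2^2 .
\end{equation}
Inside the tube, \eqref{tube} and \eqref{emb} give
\[
\|v\cdot\nabla v\|_{2,\{r<\delta\}}^2\le C\|\nabla v\|_2\|\nabla v\|_{1,2}.
\]
In $A=\Omega\cap\{r>\delta\}$ we apply Lemma \ref{le:2d} to the axisymmetric scalars $|w|$ and $|\nabla v|$. First, by \eqref{diss} and \eqref{w},
\[
\|v\|_{6,A}^3\le C\big(1+\|w\|_2\|w\|_{1,2}^2\big)\le Cm^2 .
\]
Next, for every $\kappa>0$,
\[
\begin{aligned}
\|v\cdot\nabla v\|_{2,A}^2&\le C\|v\|_{6,A}^2\|\nabla v\|_2^{4/3}\|\nabla v\|_{1,2}^{2/3}\\
&\le\kappa\|\nabla v\|_{1,2}^2+C_\kappa m^2\|\nabla v\|_2^2 .
\end{aligned}
\]
Insert these bounds in \eqref{H1} and absorb the second derivatives by \eqref{emb}. The function $Y=1+\|\nabla v\|_2^2$ then satisfies $Y'\le Cm^2Y$. Since $\int_0^TY\,dt\le C$ by \eqref{diss}, we conclude that $\sup_tY\le C$.

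We may now apply Lemma \ref{le:lin} to \eqref{veq}, with $a=u$ and $b=\tilde u$. The proposition follows from that lemma and the first inequality in \eqref{diss}.
\end{proof}

\section{Nonlinear Problem: Existence and Nondegeneracy}

Fix $\xi$ with $\lambda=\bar\xi\neq0$, and fix one extension $h$. Write equation \eqref{veq}, with $s\xi$ in place of $\xi$, as
\[
F(s,v)=0,\qquad F:(0,\infty)\times\X\to\Y .
\]
The map $F$ is polynomial in $(s,v)$. With $u=v+s\xi h$, its derivative is
\[
F_v(s,v)\varphi=L_{s\xi e_1}\varphi+P(u\cdot\nabla\varphi+\varphi\cdot\nabla u),
\]
which is Fredholm of index zero by Proposition \ref{pr:lin}. Let $\X_a$ and $\Y_a$ be the subspaces of axisymmetric fields. Then $F$ maps $(0,\infty)\times\X_a$ into $\Y_a$, and the restriction of $L_{s\xi e_1}$ is an isomorphism. So the restricted derivative is also Fredholm of index zero. We define
\[
\begin{aligned}
\Sigma&=\{(s,v)\in(0,\infty)\times\X_a:\ F(s,v)=0\},\\
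\Sigma_*&=\{(s,v)\in\Sigma:\ F_v(s,v):\X\to\Y\text{ is invertible}\}.
\end{aligned}
\]
The solutions in $\Sigma_*$ are called \emph{nondegenerate}. We stress that invertibility is required on the whole space $\X$.

\begin{lemma}\label{le:comp}
If $(s,v)\in\Sigma$ and $s\le s_1$, then
\[
\|v\|_\W\le Cs,\qquad \|v\|_\X\le C,\qquad [v]\le Cs^{3/4},
\]
with $C$ depending on $s_1$ and $\xi$. The part of $\Sigma$ lying over any compact subinterval of $(0,\infty)$ is compact.
\end{lemma}

\begin{proof}
A change of extension alters $v$ by $s$ times a fixed element of $\X$. The first bound therefore follows from Proposition \ref{pr:ap}. Put $M=|\partial_1\bar v|_{-1}$. By \eqref{linest}, Lemma \ref{le:bil} and \eqref{L4},
\[
sM\le C\big(s+[v]^2\big),\qquad [v]\le C\big(s+M^{1/4}s^{3/4}\big).
\]
Hence $M\le C(1+M^{1/2})$, which gives the other two bounds.

Let $(s_n,v_n)\in\Sigma$ with $s_n\to s>0$. Along a subsequence, $v_n\rightharpoonup v$ in $\X$. By Lemma \ref{le:bil}(iii), $(s,v)\in\Sigma$. Both $v_n$ and $v$ satisfy \eqref{energy}, whose right-hand side involves only a bounded region. Thus $\tn{\nabla v_n}\to\tn{\nabla v}$, and so $\tn{\nabla(v_n-v)}\to0$. By Lemma \ref{le:bil}(ii) and (iv), the convective terms converge in $\Y$. Proposition \ref{pr:lin} now shows that $v_n\to v$ in $\X$.
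\end{proof}

\begin{lemma}\label{le:small}
For all sufficiently small $s$, the set $\Sigma$ contains exactly one point over $s$, and this point belongs to $\Sigma_*$.
\end{lemma}

\begin{proof}
The points of $\Sigma$ are the fixed points in $\X_a$ of
\[
v\mapsto L_{s\xi e_1}^{-1}P(f-u\cdot\nabla v-v\cdot\nabla\tilde u),
\]
where $\|Pf\|_\Y+[\tilde u]\le Cs$. By \eqref{linest} and Lemma \ref{le:bil}(iv), for $s\le1$ and admissible $a,b$,
\begin{equation}\label{contr}
\big[L_{s\xi e_1}^{-1}Pf\big]\le Cs^{3/4},\qquad \big[L_{s\xi e_1}^{-1}P(a\cdot\nabla b)\big]\le Cs^{-1/4}[a][b].
\end{equation}
Fix $N$ large. For small $s$, the map sends $\{v\in\X_a:[v]\le Ns^{3/4}\}$ into itself. Its Lipschitz constant there, in the norm $[\cdot]$, is at most $CNs^{1/2}$. The iterates are thus a Cauchy sequence in that norm, and then also in $\X$ by \eqref{linest}. This gives existence. Uniqueness follows because, by Lemma \ref{le:comp}, every solution lies in that set.

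If $\varphi\in\X$ and $F_v(s,v)\varphi=0$, then \eqref{contr} gives $[\varphi]\le CNs^{1/2}[\varphi]$. Hence $\varphi=0$, and $F_v(s,v)$ is invertible.
\end{proof}

\begin{lemma}\label{le:arcs}
Near any point $z_0=(s_0,v_0)\in\Sigma$, the set $\Sigma_*\setminus\{z_0\}$ consists of an even number, possibly zero, of disjoint arcs issuing from $z_0$. Each arc is the graph of a continuous function of $s$ over an interval with endpoint $s_0$.
\end{lemma}

\begin{proof}
If $z_0\in\Sigma_*$, the implicit function theorem gives two arcs. Suppose $z_0\notin\Sigma_*$, and perform the Lyapunov--Schmidt reduction in $\X_a$. This gives an integer $n\ge0$ and real-analytic maps $v(s,y)\in\X_a$ and $G(s,y)\in\R^n$, defined near $(s_0,0)\in\R\times\R^n$, with two properties. First, $(s,y)\mapsto(s,v(s,y))$ maps the zeros of $G$ homeomorphically onto a neighborhood of $z_0$ in $\Sigma$. Second, at such a zero, $F_v$ is invertible on $\X_a$ exactly when $\det G_y\ne0$.

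The operators $F_v(s,v(s,y)):\X\to\Y$ form an analytic family of Fredholm operators of index zero. Taking a Schur complement, we find an analytic function $d_0(s,y)$ that vanishes exactly where they fail to be invertible. Put $d=d_0\det G_y$. Invertibility on $\X$ implies invertibility on $\X_a$. Hence $\Sigma_*$ corresponds to the set $\{G=0,\ d\neq0\}$.

Extend $G$ and $d$ holomorphically, and decompose the germ of $\{G=0\}$ at $(s_0,0)$ into its finitely many irreducible components \cite[Chapter 1]{Ch}. Those contained in $\{d=0\}$ play no role. Any other component contains points where $\det G_y\neq0$. It is therefore a curve on which $s$ is not constant. Near $(s_0,0)$, it meets $\{d=0\}$ and the other components only at that point. It has an injective Puiseux parametrization
\[
\tau\mapsto(s_0+\tau^k,\,y(\tau)),\qquad \tau\in\mathbb C,\ |\tau|\text{ small}.
\]

If the curve is not invariant under complex conjugation, its real points also lie on the conjugate component. They then reduce to $(s_0,0)$. If it is invariant, conjugation acts on the parameter as an antiholomorphic involution that takes $\tau^k$ to its conjugate. This involution is a reflection in a line through $0$. The real points therefore form exactly two arcs, on each of which $s$ is strictly monotone.
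\end{proof}

We can now prove the existence theorem.

\begin{theorem}\label{th:ex}
Assume \eqref{R}. Let $T>0$, and let $\xi$ be any smooth $T$-periodic function.
\begin{itemize}
\item[\rm(a)] Problem \eqref{NS} has an axisymmetric $T$-periodic strong solution $(u,p)$. It is of class $C^\infty$ in $\overline\Omega\times\R$ and has all the properties listed in Lemma \ref{le:smooth}. If $\bar\xi\ne0$, it can be chosen with $u-\xi h\in\X$.
\item[\rm(b)] If $\bar\xi\neq0$, there is a set $E\subset(0,\infty)$, with finitely many points in each bounded interval, having the following property. For $s\notin E$, the number of nondegenerate axisymmetric solutions corresponding to the velocity $s\xi e_1$ is finite and odd.
\end{itemize}
\end{theorem}

\begin{proof}
Let $\bar\xi\ne0$, and let $\nu(s)$ be the number of points of $\Sigma_*$ over $s$. Fix $s_0>0$. The points of $\overline{\Sigma_*}$ over $s_0$ form a compact set by Lemma \ref{le:comp}, and they are isolated in it by Lemma \ref{le:arcs}. So there are finitely many of them. By Lemma \ref{le:comp} again, if $s\neq s_0$ is close to $s_0$, all points of $\Sigma_*$ over $s$ lie on the arcs issuing from these points.

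It follows that $\nu$ is finite and constant on an interval immediately to the left of $s_0$, and likewise on an interval immediately to the right. The sum of the two constants is even, by Lemma \ref{le:arcs}. Their common parity is thus a locally constant function of $s_0$. It is odd for small $s_0$ by Lemma \ref{le:small}, and hence for all $s_0$. This proves (b).

In particular, the projection of $\Sigma$ on the $s$-axis is dense in $(0,\infty)$. It is closed by Lemma \ref{le:comp}, so it contains $s=1$. This proves (a) when $\bar\xi\ne0$.

If $\bar\xi=0$, apply the result just proved to $\xi+1/n$. The corresponding fields $v_n$ are bounded in $\W$, by Proposition \ref{pr:ap}. A subsequence converges weakly in $\W$, and strongly in $L^2(W^{1,2}(\Omega_R))$ for every $R$. Its limit solves \eqref{veq}. In both cases, Lemma \ref{le:smooth} gives the stated regularity.
\end{proof}

\section{Asymptotic Behavior}

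The following result requires no symmetry. The change of variables in its proof is that of \cite{G20,G21}.

\begin{proposition}\label{pr:wake}
Let $\zeta(t)$ be a smooth $T$-periodic vector function with $\mu:=\bar\zeta\neq0$. Let $(U,q)$ be a smooth $T$-periodic solution of
\[
U_t-\zeta\cdot\nabla U+U\cdot\nabla U=\Delta U-\nabla q,\qquad\Div U=0\qquad\text{for }|x|>R .
\]
Suppose that, in this region, $U\in L^\infty(L^6\cap L^\infty)$ and $U_t,\nabla U\in L^\infty(L^2)$. Suppose also that $U$ has zero flux through large spheres. Then
\begin{equation}\label{wake}
|U(x,t)|\le C\,\varrho_\mu(x)^{-1},\qquad|\nabla U(x,t)|\le C\,\varrho_\mu(x)^{-3/2}
\end{equation}
for $|x|\ge R+1$ and all $t$.
\end{proposition}

\begin{proof}
The function $x_0(t)=\int_0^t(\zeta-\mu)$ is periodic. The field $\hat U(y,t)=U(y-x_0(t),t)$ solves the same equations for large $|y|$, with the constant $\mu$ in place of $\zeta$.

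Let $\psi$ be smooth, equal to $0$ in a sufficiently large ball and to $1$ outside a larger one. Since the flux vanishes, Bogovskii's operator \cite[Section III.3]{Gb} provides a smooth periodic field $z$, of bounded support, with $\Div z=-\nabla\psi\cdot\hat U$. Then $W=\psi\hat U+z$ belongs to $L^2(\V(\R^3))$. It solves the system of Lemma \ref{le:E} with a smooth force of bounded support.

Moreover, $W$ is bounded and $W_t\in L^\infty(L^2)$. Hence $W^\perp\in L^\infty(L^2\cap L^\infty)$, and Lemma \ref{le:E} applies. Since $\varrho_\mu\le C(1+|y|)^2$, it gives \eqref{wake} for $W$. A bounded translation changes $\varrho_\mu$ only by a bounded factor, and the result follows.
\end{proof}

A rigid velocity field has zero flux through $\partial\Omega$. Lemma \ref{le:smooth} and Proposition \ref{pr:wake} therefore yield the following theorem.

\begin{theorem}\label{th:wake}
Assume \eqref{R}, and let $\xi$ be smooth and $T$-periodic with $\lambda=\bar\xi>0$. Then every strong solution, and in particular that of Theorem \ref{th:ex}, satisfies in $\Omega\times\R$
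\[
|u(x,t)|+|\nabla u(x,t)|^{2/3}\le\frac{C}{(1+|x|)\big(1+\lambda(|x|+x_1)\big)} .
\]
If $\lambda<0$, the same holds with the direction of the axis reversed.
\end{theorem}

\section{On Bodies and Motions without Symmetry}

In order to vary the shape and the orientation of the body together, we use a frame that translates with the body but does not rotate. Let $\B\subset B_{R_0}$. Let $\Phi(\cdot,t)$ be a $T$-periodic family of diffeomorphisms of $\R^3$, equal to the identity outside $B_{2R_0}$, and put $\Omega(t)=\Phi(\Omega,t)$. Given $T$-periodic vectors $\zeta$ and $\varpi$, we consider the problem
\begin{equation}\label{NSm}
\begin{gathered}
U_t-\zeta\cdot\nabla U+U\cdot\nabla U=\Delta U-\nabla q,\quad\Div U=0\quad\text{in }\Omega(t),\\
U=\zeta+\varpi\times y\ \text{ on }\partial\Omega(t),\qquad\lim_{|y|\to\infty}U(y,t)=0 .
\end{gathered}
\end{equation}

\begin{theorem}\label{th:open}
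Assume \eqref{R}, let $\xi$ be smooth and $T$-periodic with $\bar\xi\neq0$, and let $s\in(0,\infty)\setminus E$. Then there is $\varepsilon>0$ such that the following holds. If $\zeta$, $\varpi$ and $\Phi$ are smooth and
\[
\|\zeta-s\xi e_1\|_{C^1}+\|\varpi\|_{C^1}+\|\Phi-\mathrm{id}\|_{C^3(\R^3\times\R)}<\varepsilon,
\]
then \eqref{NSm} has a $T$-periodic solution that is smooth up to the boundary. This solution satisfies \eqref{wake} in $\Omega(t)$, with $\mu=\bar\zeta$.
\end{theorem}

\begin{proof}
Fix a smooth function $\psi_0$ equal to $1$ on $B_{R_0}$ and supported in $B_{2R_0}$. There is a constant rotation $O$, close to the identity, such that $O\bar\zeta$ is parallel to $e_1$. Rotating the whole configuration amounts to replacing $\zeta$, $\varpi$, $\Phi$ by
\[
O\zeta,\qquad O\varpi,\qquad x+\psi_0(x)\big(O\Phi(x,t)-x\big).
\]
We may thus assume that $\bar\zeta$ is parallel to $e_1$. Let $\mathscr P$ be the Banach space of the periodic triples $\pi=(\zeta,\varpi,\Phi-\mathrm{id})$ of class $C^1\times C^1\times C^3$ that satisfy this condition and the condition on the support of $\Phi-\mathrm{id}$. Put $\pi_0=(s\xi e_1,0,0)$.

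Let $\psi_1\in C_0^\infty(\R^3)$ be equal to $1$ on $B_{3R_0}$, and set
\[
\tilde U=\tfrac12\curl\big(\psi_1(y)\,(\zeta\times y-|y|^2\varpi)\big).
\]
Then $\tilde U=\zeta+\varpi\times y$ in $B_{3R_0}$. Let $D\Phi$ be the spatial Jacobian matrix of $\Phi$. For $v\in\X$, define $U$ by the Piola transform
\[
(U-\tilde U)\circ\Phi=(\det D\Phi)^{-1}D\Phi\;v .
\]
This field is solenoidal and takes the boundary values in \eqref{NSm}. Set
\[
\mathcal F(\pi,v)=P\Big\{D\Phi^{\top}\big(U_t-\zeta\cdot\nabla U+U\cdot\nabla U-\Delta U\big)\circ\Phi\Big\}.
\]
Since $D\Phi^\top(\nabla q)\circ\Phi=\nabla(q\circ\Phi)$, the equation $\mathcal F=0$ is equivalent to the first equation in \eqref{NSm}.

If $\Phi=\mathrm{id}$, then $\mathcal F$ is the sum of $L_\zeta v$, convective terms, and a term of bounded support that does not involve $v$. For general $\Phi$ there are additional terms, all supported in $B_{2R_0}$. They are either affine in $(v_t,v,\nabla v,D^2v)$, or linear in $v\otimes v$ and $v\otimes\nabla v$. Their coefficients are smooth functions of $\zeta$, $\varpi$, their first derivatives, and the derivatives of $\Phi$ up to order three. By \eqref{embW}, these terms lie in $L^2(L^2)$, and so their projections lie in $\Y$. Consequently, $\mathcal F$ is of class $C^\infty$ from $\mathscr P\times\X$ to $\Y$, for $\pi$ near $\pi_0$.

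By Theorem \ref{th:ex}(b), there is a nondegenerate solution $u_0$ for the velocity $s\xi e_1$. For $\pi=\pi_0$, the field $v_0=u_0-\tilde U$ belongs to $\X$ and satisfies $\mathcal F(\pi_0,v_0)=0$. Moreover, $\mathcal F_v(\pi_0,v_0)$ is the linearization at $u_0$, which is invertible. The implicit function theorem gives a locally unique solution $v=v(\pi)$, of class $C^\infty$ as a function of $\pi$.

To prove regularity in time we use a device of Angenent \cite{An}. If the data $\pi$ are smooth, then $\tau\mapsto\pi(\cdot+\tau)$ is a smooth curve in $\mathscr P$. By local uniqueness, for small $\tau$,
\[
v(\pi)(\cdot+\tau)=v\big(\pi(\cdot+\tau)\big).
\]
Hence $\partial_t^kv\in\X$ for all $k$. Elliptic regularity now shows, as in Lemma \ref{le:smooth}, that $U$ and $q$ are smooth up to the boundary and satisfy the hypotheses of Proposition \ref{pr:wake}. That proposition gives \eqref{wake}.
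\end{proof}

We finally return to the original problem \eqref{NS}.

\begin{corollary}\label{cor}
Let $\B$, $\xi$ and $s$ be as in Theorem \ref{th:open}. There is $\varepsilon'>0$ with the following property. Let $\Psi$ be a smooth diffeomorphism of $\R^3$, let $Q(t)$ be a smooth $T$-periodic rotation, and let $\xi'(t)$ be a smooth $T$-periodic vector, such that
\[
\|\Psi-\mathrm{id}\|_{C^3(B_{2R_0})}+\|Q-I\|_{C^3}+\|\xi'-s\xi e_1\|_{C^1}<\varepsilon'.
\]
Define $\omega'$ by $Q^\top\dot Q\,a=\omega'\times a$ for $a\in\R^3$. Then problem \eqref{NS}, for the body $\Psi(\B)$ moving with velocities $\xi'$ and $\omega'$, has a smooth $T$-periodic solution. It satisfies
\[
|u(x,t)|+|\nabla u(x,t)|^{2/3}\le C\,\varrho_\mu(Q(t)x)^{-1},\qquad\mu=\overline{Q\xi'} .
\]
\end{corollary}

\begin{proof}
Apply Theorem \ref{th:open} with
\[
\zeta=Q\xi',\qquad\varpi=Q\omega',\qquad\Phi(x,t)=x+\psi_0(x)\big(Q(t)\Psi(x)-x\big).
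\]
Then $\Phi(\B,t)=Q(t)\Psi(\B)$. The fields $u(x,t)=Q^\top U(Qx,t)$ and $p(x,t)=q(Qx,t)$ are $T$-periodic, and
\[
u_t+\omega'\times u-(\omega'\times x)\cdot\nabla u=Q^\top U_t(Qx,t).
\]
Therefore they solve \eqref{NS}, and the estimate follows from \eqref{wake}.
\end{proof}

\end{document}
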